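# The Decidability Frontier of Resource-Bounded ATL with Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the satisfiability problem of RB±ATL, the extension of alternating-time temporal logic in which actions produce and consume resources. We show that the problem is EXPTIME-complete for one agent and one resource, and undecidable as soon as there is a second agent or a second resource. With at least two of each, we prove that it is $\Sigma^1_1$-complete, and that the logic has no recursive axiomatization over either arbitrary or finite models.

## 1 Introduction

Alternating-time temporal logic (ATL; [6]) is a formalism for reasoning about what groups of agents can enforce. Its formulas express statements such as *"the two robots can keep the corridor clear, whatever the others do"*. ATL has a complete axiomatization, and its satisfiability problem is EXPTIME-complete [12].

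What a group can enforce often depends on the fuel, money or energy it holds. Resource-bounded logics account for this by attaching costs to actions and budgets to modalities (see [4] for a survey). When actions only consume resources, complete proof systems are available. Resource-bounded coalition logic is axiomatizable and decidable [3], and resource-bounded ATL has a complete axiomatization [17].

The logic RB±ATL [2] also lets actions *produce* resources. Its model checking problem is well understood: it is decidable [2], 2EXPTIME-complete in general [1], and P-complete for one agent and one resource [8]. To the best of our knowledge, it has remained open whether its satisfiability problem is decidable, and whether its validities can be axiomatized.

Undecidability results for counting temporal logics (e.g., [13]) do not answer these questions, since in those logics a formula fixes the weight of each step. In RB±ATL the costs belong to the model, and adding a more expensive copy of an action changes the truth value of no formula. A strategy witnessing an ability may therefore waste resources unnoticed, and the obvious encoding of counters by budgets is unreliable.

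This paper answers both questions. Our reductions combine two kinds of statements. Short-lived abilities provide actions whose cost is under control. Long-lived *inabilities* store numbers, namely budgets that are still insufficient for some goal. With one agent and one resource, these numbers rise and fall together, and this leads to a decision procedure.

**Our contributions.** For $n\ge1$ agents and $r\ge1$ resources: (i) We prove that satisfiability is $\Sigma^1_1$-complete, and finite satisfiability $\Sigma^0_1$-complete, when $n,r\ge2$. This rules out a recursive axiomatization. (ii) We show that two resources suffice for undecidability, even with one agent. (iii) We show that two agents suffice, even with one resource. (iv) We prove that the remaining case $n=r=1$ is EXPTIME-complete, with bounds written in binary.

**Outline.** Section 2 recalls RB±ATL. Section 3.1 deals with axiomatizability, Sections 3.2 and 3.3 with the two minimal undecidable cases, and Section 3.4 with the decidable one. Section 4 lists the questions that remain.

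## 2 A logic of resource-bounded ability

We follow the presentation in the arXiv version of [2].

**Syntax and semantics.** Fix agents $\mathsf{Agt}=\{1,\dots,n\}$ and resources $1,\dots,r$. A *bound* is a vector in $(\mathbb N\cup\{\infty\})^r$. Vectors are compared componentwise.

**Definition 1.** Formulas of RB±ATL$(n,r)$ are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle C\rangle^b\theta,\qquad\theta::=\mathsf X\varphi\mid\mathsf G\varphi\mid\varphi\,\mathsf U\,\varphi,$$
where $p$ is a propositional symbol, $C\subseteq\mathsf{Agt}$ and $b$ is a bound.

**Definition 2 (Models).** A *model* has a non-empty set of states, labeled with propositional symbols. At each state, each agent has a finite set of actions, each with a *cost* in $\mathbb Z^r$. Negative entries stand for production. One of the actions is *idle*, of cost $0$. A choice of actions by all agents determines the next state. The cost of a joint action of a coalition is the sum of its members' costs.

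Finiteness of the action sets is used only for the $\Sigma^1_1$ upper bound.

**Definition 3 (Truth).** A *strategy* for $C$ maps each finite non-empty sequence of states to a joint action of $C$ at its last state. It is *$b$-affordable* at $s$ if, on every finite prefix of every outcome from $s$, the total cost of $C$'s actions is at most $b$. We put $s\models\langle C\rangle^b\theta$ iff $C$ has a strategy that is $b$-affordable at $s$ and all of whose outcomes from $s$ satisfy $\theta$. Boolean and temporal operators are read as usual.

We write $\mathsf E^b$ for $\langle\mathsf{Agt}\rangle^b$, $\mathsf A$ for $\langle\varnothing\rangle^0$, and $\mathsf F\varphi$ for $\top\,\mathsf U\,\varphi$. A *transition* is a joint action of all agents, and a *path* is a sequence of consecutive transitions. Thus $\mathsf E^b\theta$ says that some $b$-affordable path satisfies $\theta$. Because of *idle*, costs do not matter once an $\mathsf X$- or $\mathsf U$-goal has been met.

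The bound $e@i$ has entry $e$ for resource $i$ and $\infty$ elsewhere. Bounds written as pairs are padded with $\infty$, and costs written as pairs are padded with $0$.

**Two-step abilities.** Let $\langle C\rangle^b(\varphi;\psi)$ mean that some $b$-affordable strategy of $C$ forces $\varphi$ after one step and $\psi$ after two steps.

**Proposition 1.** *Two-step abilities can be effectively eliminated, preserving satisfiability and finite satisfiability.*

*Proof.* Take new symbols $z_i$, for $i\in\mathbb Z_3$. Require under $\mathsf{AG}$ that exactly one of them holds and that $z_i\to\mathsf{AX}z_{i+1}$. Then $\langle C\rangle^b(\varphi;\psi)$ is equivalent to
$$\textstyle\bigvee_i\Big(z_i\wedge\langle C\rangle^b\big((z_i\vee(z_{i+1}\wedge\varphi))\ \mathsf U\ (z_{i+2}\wedge\psi)\big)\Big).$$
Any model can be given such a clock by taking its product with $\mathbb Z_3$. ∎

## 3 Satisfiability in the presence of production

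A *$k$-counter machine* has an initial state $q_0$ and finitely many instructions $(q,u,Z,q')$, with *effect* $u\in\{-1,0,1\}^k$ and *tested* counters $Z\subseteq\{1,\dots,k\}$. Such an instruction leads from $(q,x)$ to $(q',x+u)$, provided $x+u\ge0$ and $x_i=0$ for all $i\in Z$. Runs start at $(q_0,0)$ unless stated otherwise. We use three known facts.

- **(F1)** It is $\Sigma^1_1$-hard to decide whether a 2-counter machine has a *recurring* run, that is, one visiting $q_0$ infinitely often [5].
- **(F2)** Halting is $\Sigma^0_1$-complete for deterministic 2-counter machines that change one counter at a time [15]. Hence it is undecidable whether the counters of such a machine stay bounded, since a bounded run can be simulated until it halts or repeats.
- **(F3)** Given rational stochastic matrices $A_a$ ($a\in\Sigma$), a rational row $u$ and a rational column $v$, it is undecidable whether $uA_wv>0$ for some $w\in\Sigma^*$, where $A_w$ is the product along $w$. This is the emptiness problem for probabilistic automata [18], with the cutpoint subtracted from the final vector.

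### 3.1 Axiomatizability

Let $n,r\ge2$, and let $M$ be a 2-counter machine. Agent 1 will hold at least the counter values, and agent 2 at most the counter values. The first will guard the zero tests, and the second the decrements.

We use a symbol for each instruction, and symbols $go_a$, $pay_a$, $err_i$ for $a,i\in\{1,2\}$. Let $run$ be the disjunction of all instructions, and $from(q)$ the disjunction of those leaving $q$. The formula $\alpha_M$ asserts the following under $\mathsf{AG}$, for each instruction $\tau=(q,u,Z,q')$ and each $i\in\{1,2\}$:

- **(A1)** at most one instruction holds, and $\tau\to\mathsf{AX}(go_1\wedge go_2\to from(q'))$;
- **(A2)** $\neg\langle1\rangle^{0@i}\mathsf X\,pay_1$, and $\tau\to\langle1\rangle^{(1,1)-u}(go_1;pay_1)$;
- **(A3)** $\langle2\rangle^{(2,2)}\mathsf X\,pay_2$, and $\tau\to\neg\langle2\rangle^{(1-u_i)@i}(go_2;pay_2)$;
- **(A4)** $\tau\to\mathsf E^{1@i}\mathsf X\,err_i$, if $i\in Z$;
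- **(A5)** $\mathsf{AF}(\neg run\vee from(q_0))$.

At the initial state it also asserts

- **(A6)** $from(q_0)\wedge\langle2\rangle^{(0,0)}\mathsf G\,go_2\wedge\bigwedge_i\neg\mathsf E^{0@i}\mathsf F\,err_i$.

**Lemma 1.** *$\alpha_M$ is satisfiable iff $M$ has a recurring run.*

*Proof.* (⇒) We build a path from the initial state, and consider only the first two resources. Agent 2 follows the strategy from (A6). At a $\tau$-state, agent 1 plays the first action of the strategy from (A2). The other agents idle. By (A1), the path spells an infinite sequence $\tau_0\tau_1\dots$ of consecutive instructions.

Consider a step whose instruction has effect $u$. Forcing $pay_1$ costs agent 1 at least $(1,1)$, so her action at this step costs at most $-u$. The action of agent 2 forces $go_2$. If it cost less than $-u_i$ in resource $i$, then following it by a payment of at most $(2,2)$ would contradict (A3). So it costs at least $-u$.

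Let $x_m$ be the sum of the first $m$ effects. After $m$ steps, agent 2 has spent at least $-x_m$ and at most $0$, so $x_m\ge0$. The two agents together have spent at most $-x_m$. If $\tau_m$ tested counter $i$ while $x_m(i)\ge1$, then (A4) would extend the first $m$ steps to a $(0@i)$-affordable path to $err_i$, contradicting (A6). Hence the sequence is a run, and it is recurring by (A5).

(⇐) Take a recurring run with instructions $\tau_m$, effects $u_m$ and counter values $x_m$. States are pairs $(m,P)$, where $m\in\mathbb N\cup\{\bot\}$ and $P$ is a set of symbols among $go_a,pay_a,err_i$. Such a state is labeled by $P$ and, if $m\ne\bot$, by $\tau_m$.

Besides *idle*, agent $a\in\{1,2\}$ has an action *go* of cost $-u_m$ (or $0$, if $m=\bot$), and an action *pay* of cost $(a,a)$. The other agents only idle. The next state has first component $m+1$ if $m\neq\bot$ and both agents go, and $\bot$ otherwise. It carries $go_a$ iff $a$ goes, and $pay_a$ iff $a$ pays. It carries $err_i$ iff $m\ne\bot$, $\tau_m$ tests $i$, agent 1 pays and agent 2 idles.

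Conditions (A1)–(A5) hold by construction. For (A6), start at $(0,\{go_2\})$. If agent 2 always goes, her total cost is always of the form $-x_m\le0$. A path to $err_i$ costs $1-2x_m(i)$ in resource $i$, for some $\tau_m$ testing $i$, and this equals $1$. ∎

**Theorem 1.** *For $n,r\ge2$, satisfiability for RB±ATL$(n,r)$ is $\Sigma^1_1$-complete, and finite satisfiability is $\Sigma^0_1$-complete. Hence neither the valid formulas nor those valid in all finite models are recursively enumerable.*

*Proof.* $\Sigma^1_1$-hardness follows from Lemma 1 and (F1). For membership, the part of a model reachable from a state is countable. By König's lemma, an $\mathsf X$- or $\mathsf U$-ability holds iff some finite strategy tree witnesses it, and a $\mathsf G$-ability holds iff there are suitable strategy trees of every finite depth. So the correctness of a labeling of a countable model with subformulas is an arithmetical condition.

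Finite satisfiability is in $\Sigma^0_1$ because model checking is decidable [2]. For hardness, use (F2). Replace (A5) by $\mathsf{AF}\neg run$, and drop the implication in (A1) for instructions entering the halting state. The proof of Lemma 1 now extracts a halting run from any model. It also builds a finite model from a halting run, by moving to $\bot$ after the last instruction. ∎

### 3.2 Two resources

Let $r\ge2$. We now use only $\mathsf E$ and $\mathsf A$, so one agent is enough. Our simulation will allow errors, but every error will increase the sum of the counters. We neutralize such errors with a spare counter, adapting an idea that Mayr used for lossy machines [14].

Let $M$ be as in (F2). The 3-counter machine $M'$ starts in a new state *load* and has the following instructions, where omitted effects are $0$:

- *load* → *load* with effect $(0,0,1)$, and *load* → *begin*;
- *begin* → *stop*, testing all counters;
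- *begin* → $q_0$, testing counters 1 and 2, with effect $(0,0,-1)$;
- the instructions of $M$, with each effect $u$ extended by $u_3=-u_1-u_2$;
- $q$ → *clean*, testing counter 3, for each state $q$ of $M$;
- *clean* → *clean* with effect $(-1,0,1)$ or $(0,-1,1)$, and *clean* → *begin*.

From now on, $|x|$ denotes the sum of the entries of a vector $x$.

**Definition 4 (Inflated runs).** An *inflated run* of $M'$ is a sequence of consecutive instructions $\tau_h$, with effects $u_h$, together with vectors $x_h\in\mathbb N^3$. Each $x_h$ must pass the tests of $\tau_h$, and either $x_{h+1}=x_h+u_h$ or $|x_{h+1}|>|x_h+u_h|$.

**Proposition 2.** *(i) If the run of $M$ is unbounded, then for every $N$ there is an ordinary run of $M'$ from $(\mathit{begin},(0,0,N))$ to $\mathit{stop}$. (ii) If the sum of the counters of $M$ never exceeds $H$, then no inflated run containing a vector of sum at least $H+2$ reaches $\mathit{stop}$.*

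*Proof.* (i) If $N>0$, simulate $M$ until counter 3 is empty, and then clean. This leads to $(\mathit{begin},(0,0,N-1))$.

(ii) Suppose it does. Its last vector is $0$. Take the last $h$ with $|x_h|\ge H+2$. The only step that lowers the sum is an exact execution of *begin* → $q_0$, so $x_{h+1}=(0,0,H+1)$. The instructions of $M$ preserve the sum, so by the choice of $h$ they are now executed exactly. Hence counter 3 stays positive, and the run never leaves the states of $M$, a contradiction. ∎

**Encoding.** We write the $h$-th pair $(\tau,x)$ of a run as a word
$$\#_0\;a_1^{m_1}\;\#_1\;a_2^{m_2}\;\#_2\;a_3^{m_3}\;\#_3,$$
called a *pass*. Each letter is tagged with $\tau$ and with the *phase* $h\bmod4$. In even phases, $m=x$ and $a_j$ has cost $(j,j-4)$. In odd phases, $m$ is $x$ reversed and $a_j$ has cost $(j-4,j)$. The letters $\#_j$ cost $0$. We omit from the alphabet the letters $a_j$ that correspond to counters tested by their tag $\tau$.

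Within a pass, $\#_{j-1}$ and $a_j$ *may be followed* by $a_j$ or $\#_j$. The letter $\#_3$ may be followed by $\#_0$, tagged with the next phase and a consecutive instruction. It is *final* if its instruction enters *stop*.

Put $P_j(m)=\sum_{l\le j}l\,m_l$. For all $m\in\mathbb Z^3$,
$$|m|=\tfrac12P_1(m)+\tfrac16P_2(m)+\tfrac13P_3(m).\tag{1}$$

For each letter $\ell$, of cost $c(\ell)$, take symbols $\ell$ and $\hat\ell$. Let $main=\bigvee\ell$ and $pay=\bigvee\hat\ell$. The formula $\beta_M$ says that the initial state carries $\#_0$, tagged with phase $0$ and *load* → *load*. Under $\mathsf{AG}$ it asserts, for each letter $\ell$:

- **(B1)** At most one letter holds, and $\ell\to\mathsf E^{(4,4)}\mathsf X\hat\ell\wedge\bigwedge_{i=1,2}\neg\mathsf E^{3@i}\mathsf X\,pay$.
- **(B2)** $\ell\to\bigwedge_{i=1,2}\neg\mathsf E^{(c_i(\ell)+3)@i}(main;pay)$.
- **(B3)** If $\ell$ is not final, $\ell\to\bigvee_{\ell'}\mathsf E^{c(\ell)+(4,4)}(\ell';pay)$, where $\ell'$ ranges over the letters that may follow $\ell$. If $\ell$ is a letter $\#_3$ tagged *load* → *load*, the disjunction is replaced by a conjunction.
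- **(B4)** $\ell\to\mathsf{AF}\neg\ell$. If the instruction of $\ell$ does not start in *load*, also $\ell\to\mathsf{AF}\neg main$.
- **(B5)** If $\ell$ is $\#_{3-j}$, with $1\le j\le3$, instruction $\tau$ and phase $h$,
$$\ell\to\neg\mathsf E^{(3+P_j(u'))@i}(win\ \mathsf U\ check).$$

In (B5), $i$ is the resource produced in phase $h$, and $u'$ is the effect of $\tau$ written in the order of phase $h+1$. The formula $win$ is the disjunction of the letters of phases $h$ and $h+1$. The formula $check$ is the disjunction of the $\hat\ell'$ such that $\ell'$ is a letter $\#_j$ of phase $h+1$. The bound is non-negative, since $u'$ has at most one entry $-1$.

**Lemma 2.** *$\beta_M$ is satisfiable iff the run of $M$ is unbounded.*

*Proof.* (⇒) By (B1), every $\ell$-state has a transition to $\hat\ell$ of cost exactly $(4,4)$, and no transition to $pay$ is cheaper in either resource. So the first transition of a witness for (B3) costs at most $c(\ell)$. By (B2), it costs exactly $c(\ell)$.

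Suppose the counters of $M$ have sum at most $H$. Follow these transitions from the initial state, taking *load* → *load* for $H+2$ passes and then *load* → *begin*. By (B4), the resulting path ends, and it can only end at a final letter.

Consider consecutive passes with block lengths $m$ and $m'$, and let $\bar m$ be $m$ reversed. Go from $\#_{3-j}$ in the first pass to $\#_j$ in the second, and then pay. In the resource $i$ of (B5), this path first produces $P_j(\bar m)$ and then consumes $P_j(m')+4$. Its largest prefix cost is thus $0$ or its total cost. By (B5) it is not affordable, so
$$P_j(m')\ge P_j(\bar m+u')\qquad(j=1,2,3).$$
If all three are equalities, then $m'=\bar m+u'$. Otherwise $|m'|>|\bar m+u'|$, by (1). So the path spells an inflated run, contradicting Proposition 2(ii).

(⇐) For each $N\ge1$, take the run that loads $N$ times, moves to *begin*, and continues as in Proposition 2(i). The non-empty prefixes of the encodings of these runs form a tree. Label each prefix by its last letter $\ell$.

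Agent 1 has an action of cost $c(\ell)$ to each child, and an action of cost $(4,4)$ to a state labeled only by $\hat\ell$. There are no other actions except *idle*, and idling by agent 1 leads to an unlabeled sink. Conditions (B1)–(B4) are immediate. In (B5), a path through $win$ to $check$ must pay at $\#_j$ in the very next pass. It costs $P_j(u')+4$ in resource $i$, which exceeds the bound. ∎

Together with (F2), this gives the following.

**Theorem 2.** *Satisfiability for RB±ATL$(n,r)$ is undecidable for all $n\ge1$ and $r\ge2$.*

### 3.3 Two agents

Let $n\ge2$ and $r=1$. A transition now changes all the numbers stored by inabilities by the same amount. We show that this suffices to multiply vectors by matrices, and that two agents can enforce the multiplication.

**Definition 5 (Operations).** We consider three operations on real-valued registers:

- $\mathit{shift}(d)$, for $d\in\{-1,0,1\}$, adds $d$ to every register;
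- $\mathit{reset}(j)$ sets register $j$ to $0$;
- $\mathit{add}(j,\kappa)$, for a rational $\kappa>0$, adds $\kappa$ times the value of register $j$ to every register.

Let $M$ be a rational $k\times k$ matrix with rows $M_1,\dots,M_k$, and let $M_{k+1}=0$. Define the rows
$$R_i=M_i-M_{i+1},\qquad S_i=M_1-M_i,\qquad L_i=R_i-\frac{|R_i|}{1+|S_i|}\,S_i .$$
Call $M$ *programmable* if all entries of $M,L_1,\dots,L_k$ are defined and positive. We write $\mathbf 1$ for the all-ones column.

**Proposition 3.** *Let $M$ be programmable, and let $x,y$ be disjoint banks of $k$ registers. One can compute a sequence of operations $\mathit{reset}(y_i)$ and $\mathit{add}(x_l,\kappa)$ that leaves $M\xi$ in $y$, where $\xi$ is the initial content of $x$.*

*Proof.* Given a positive row $\lambda$, put $\kappa_l=\lambda_l/(1+\sum_{h>l}\lambda_h)$. If $x$ holds $\xi'$, then executing $\mathit{add}(x_l,\kappa_l)$ for $l=1,\dots,k$ increases every register by
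$$\textstyle\sum_l\kappa_l\,\xi'_l\prod_{h>l}(1+\kappa_h)=\lambda\xi'.$$
For $i=1,\dots,k$, reset $y_i$ and then run this sequence with $\lambda=L_i$. By induction, stage $i$ starts with $\xi+(S_i\xi)\mathbf 1$ in $x$. Since $|L_i|=|R_i|/(1+|S_i|)$, the stage adds $L_i\xi+|L_i|S_i\xi=R_i\xi$. In the end, $y_i$ holds $\sum_{l\ge i}R_l\xi=M_i\xi$. ∎

The next proof combines a perturbation in the style of Turakainen [20] with a rank-one separator, as used by Blondel and Tsitsiklis [9].

**Proposition 4.** *From an instance of (F3) one can compute a finite set $\mathcal M$ of programmable matrices such that: (i) if $uA_wv\le0$ for all $w$, the products of matrices from $\mathcal M$ form a bounded set; (ii) otherwise, some product has a positive eigenvector with eigenvalue greater than $1$.*

*Proof.* Let the $A_a$ have dimension $k-1$. Put $z=(k,k-1,\dots,1)^{\mathsf T}$ and $\pi=(1,\dots,1)/|z|$. For the matrix $z\pi$, each $R_i$ is a positive multiple of $\pi$ and each $S_i$ is a non-negative one. Hence $L_i=R_i/(1+|S_i|)$ is positive. By continuity, all rational matrices close enough to $z\pi$ are programmable.

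Let the columns of $T$ be $z$ followed by a rational basis of $\ker\pi$. The first row of $T^{-1}$ is then $\pi$. Let $\mathcal M$ consist of
$$M_a=T\begin{pmatrix}1&0\\0&\varepsilon A_a\end{pmatrix}T^{-1}\quad(a\in\Sigma),\qquad M_\#=T\begin{pmatrix}1\\\varepsilon v\end{pmatrix}\begin{pmatrix}1&\varepsilon u\end{pmatrix}T^{-1}.$$
These matrices tend to $z\pi$ as $\varepsilon\to0$, so a search finds a rational $\varepsilon\in(0,1)$ that makes them programmable. For $w\in\Sigma^*$,
$$M_\#M_wM_\#=\gamma_wM_\#,\qquad\gamma_w=1+\varepsilon^{\mathrm{length}(w)+2}\,uA_wv,$$
and $\gamma_w>0$ because the matrices are positive.

In case (i), every product has the form $M_w$ or $\gamma M_wM_\#M_{w'}$, with $w,w'\in\Sigma^*$ and $0<\gamma\le1$. These are bounded, since the $A_w$ are stochastic. In case (ii), some $\gamma_w$ exceeds $1$, and $M_\#\mathbf 1$ is an eigenvector of $M_\#M_w$ with eigenvalue $\gamma_w$. ∎

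**The program.** We arrange the operations in a finite directed graph, over two banks of $k$ registers. The initial node is labeled $\mathit{shift}(1)$, and has edges to itself and to a node $h_0$. The nodes $h_0$ and $h_1$, called *hubs*, are labeled $\mathit{shift}(0)$. At $h_\iota$, bank $\iota$ is *active*, and $j(h_\iota)$ denotes its first register.

For each $M\in\mathcal M$, a separate branch leads from $h_\iota$ to $h_{1-\iota}$. It consists of the sequence of Proposition 3, from the active bank to the other one, followed by $\mathit{shift}(-1)$. Note that a node $v$ labeled $\mathit{add}(j,\kappa)$ has a unique successor. That successor differs from $v$, is not labeled $\mathit{reset}(j)$, and has no edge back to $v$.

**Encoding.** We use a symbol for each node, symbols $pay$ and $err_j$, and symbols $g_v,done_v$ for each *add* node $v$. Let $main$ be the disjunction of all nodes, and $rst_j$ the disjunction of those labeled $\mathit{reset}(j)$. Put
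$$\rho_j^e=\mathsf E^e(\neg rst_j\ \mathsf U\ err_j).$$
The formula $\chi_{\mathcal M}$ says that the initial node holds, and asserts under $\mathsf{AG}$:

- **(C1)** At most one node holds, $\neg\mathsf E^0\mathsf X\,pay$, and $main\to\bigwedge_j\neg\rho_j^0$.
- **(C2)** If $v$ is labeled $\mathit{shift}(d)$, or is a *reset* node and $d=0$, then $v\to\bigwedge_{v'}\mathsf E^{1-d}(v';pay)$, where $v'$ ranges over the successors of $v$. If $v$ is a hub, the consequent has the additional disjunct $\mathsf E^1\mathsf X\,err_{j(v)}$.
- **(C3)** $(h_0\vee h_1)\to\mathsf{AF}\neg main$.

For each node $v$ labeled $\mathit{add}(j,q/p)$, with $p,q$ positive integers and successor $v'$, it also asserts under $\mathsf{AG}$:

- **(C4)** $v\to\langle1\rangle^q\big((v\vee g_v)\,\mathsf U\,done_v\big)\wedge\neg done_v\wedge\mathsf{AX}\big(\neg v\wedge\neg done_v\wedge(g_v\to v')\big)$.
- **(C5)** $g_v\to\neg done_v\wedge\neg rst_j\wedge\mathsf{AX}\neg v\wedge\neg\langle1\rangle^{q-1}\mathsf X(g_v\vee done_v)\wedge\langle2\rangle^p\mathsf X(done_v\to err_j)$.

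In a model of $\chi_{\mathcal M}$, restricted to its reachable states, let $\mathrm{val}_j(s)$ be the least $e\in\mathbb N$ with $s\models\rho_j^e$, or $\infty$ if there is none. We say that $s$ *dominates* a real vector $\sigma$ if $\mathrm{val}_j(s)\ge\sigma_j$ for all $j$.

**Proposition 5.** *Let $s\models v$ dominate $\sigma$, where $\sigma_{j(v)}>1$ if $v$ is a hub. Let $\sigma'$ result from $\sigma$ by the operation of $v$. For each successor $v'$ of $v$, some transition leads from $s$ to a $v'$-state that dominates $\sigma'-\eta\mathbf 1$. Here $\eta=(p+q)q/p$ for $\mathit{add}(j,q/p)$, and $\eta=0$ for the other operations.*

*Proof.* Suppose $s\models\neg rst_l$, and consider a transition of cost $c$ from $s$ to $t$. Prefixing it to a witness at $t$ gives $\mathrm{val}_l(s)\le\max(0,c+\mathrm{val}_l(t))$. By (C1), $\mathrm{val}_l(s)\ge1$. Therefore
$$\mathrm{val}_l(t)\ge\mathrm{val}_l(s)-c.\tag{2}$$
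For *shift* and *reset*, (C1) and (C2) provide a transition to $v'$ of cost at most $-d$. The additional disjunct at a hub is false, since $\mathrm{val}_{j(v)}(s)>1$. Now apply (2) to the registers that are not reset.

For $\mathit{add}(j,q/p)$, let agent 1 follow the strategy from (C4), and let the others idle in the first step. This leads to a state $t\models g_v\wedge v'$, at some cost $-a$. From then on, agent 2 plays the actions provided by (C5), and any further agents idle.

Until $done_v$ is reached, each action of agent 1 forces $g_v\vee done_v$, so it costs at least $q$. She can spend at most $q+a$ from $t$ on. Hence $done_v$ is reached within $(q+a)/q$ steps, and $err_j$ holds there. Agent 2 spends at most $p$ per step, and $rst_j$ is false on the way. With (2),
$$\mathrm{val}_j(s)+a\ \le\ \mathrm{val}_j(t)\ \le\ (q+a)(1+p/q).$$
Thus $a\ge(q/p)(\sigma_j-p-q)$. By (2), $t$ dominates $\sigma+a\mathbf 1$. ∎

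**Lemma 3.** *$\chi_{\mathcal M}$ is satisfiable iff $uA_wv\le0$ for all $w$.*

*Proof.* (⇒) At hubs, we consider domination on the active bank only. The operations are affine, so Proposition 5 yields a constant $C$ with the following property. From a hub state dominating $\xi$, with $\xi_1>1$, and for any $M\in\mathcal M$, a path of $main$-states leads to a hub state dominating $M\xi-C\mathbf 1$.

Suppose some product has a positive eigenvector $y$ with eigenvalue $\gamma>1$. Start at a hub state dominating $Ny$, and apply the factors of this product in turn. Each vector obtained is $N$ times a fixed positive vector, minus a fixed vector. So for large $N$ all the steps are possible, and the last vector, $\gamma Ny-O(1)$, is at least $Ny$.

The initial loop leads to a hub state dominating $Ny$. From there we obtain an infinite path of $main$-states, contradicting (C3). By Proposition 4(ii), $uA_wv\le0$ for all $w$.

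(⇐) Run the program on natural numbers, starting from $0$, with rounding: $\mathit{add}(j,q/p)$ adds $q\lfloor\sigma_j/p\rfloor$, and $\mathit{shift}(-1)$ leaves zeros unchanged. A run *stops* at a hub $v$ if $\sigma_{j(v)}=0$.

We first show that every run that reaches a hub stops. Let $\xi_0,\xi_1,\dots$ be the contents of the active bank at successive hubs, and $M^{(1)},M^{(2)},\dots$ the chosen matrices. Exact operations are monotone and additions are rounded down, so
$$\xi_l\le\max\big(0,\,M^{(l)}\xi_{l-1}-\mathbf 1\big).$$
By Proposition 4(i), all entries of the vectors $M^{(l)}\xi_{l-1}$ are bounded by some $D>1$. For $0\le x\le D$ we have $\max(0,x-1)\le(1-1/D)x$. Hence $\xi_l\le(1-1/D)^lM^{(l)}\cdots M^{(1)}\xi_0$. On an infinite run this tends to $0$, so some $\xi_l$ is $0$, and the run would have stopped.

The $main$-states of the model are the finite prefixes of runs, each labeled by its current node. At each of them, agent 1 has one action per child. Its cost is $-d$ for $\mathit{shift}(d)$, $0$ for *reset*, and $-q\lfloor\sigma_j/p\rfloor$ for $\mathit{add}(j,q/p)$. She also has an action of cost $1$ to a terminal state labeled $pay$. If the run stops at the hub $v$, that terminal state also carries $err_{j(v)}$.

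Consider a state with values $\sigma$ at a node $v$ labeled $\mathit{add}(j,q/p)$. Let $t_0$ be its child, and let $m=\lfloor\sigma_j/p\rfloor$. Add states $t_1,\dots,t_m$, and label $t_0,\dots,t_m$ with $g_v$. At each $t_l$, agents 1 and 2 have an action *turn*, of cost $q$ and $p$ respectively.

- If both turn, the next state is $t_{l+1}$ or, for $l=m$, a terminal state labeled $done_v$ and $err_j$.
- If only agent 1 turns, the next state is a terminal state labeled $done_v$.
- If agent 1 does not turn, her action alone determines the next state.

There are no other actions except *idle*, and idling by agent 1 leads to an unlabeled sink.

Conditions (C2), (C4) and (C5) hold by construction. In particular, in (C4) agent 1 has $q(m+1)$ units at $t_0$, which covers all her turns. Condition (C3) holds because runs stop.

For (C1), it remains to show that every path through $\neg rst_j$ from a $main$-state to $err_j$ costs more than the value of register $j$ at that state. Each of its transitions between $main$-states costs at least the amount by which the register decreases. The path then ends in one of two ways. It may pay $1$ at a hub where the register is $0$. Or it may traverse a chain from $t_0$, at cost $(p+q)(m+1)$, which exceeds the value $\sigma_j+qm$ of the register at $t_0$. ∎

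Together with (F3), this gives the following.

**Theorem 3.** *Satisfiability for RB±ATL$(n,1)$ is undecidable for all $n\ge2$.*

### 3.4 Complexity of the remaining case

Let $n=r=1$, and fix a formula $\varphi_0$. By the usual CTL dualities we may assume that its only modalities are the $\mathsf E^b$. This increases the number of subformulas linearly.

Let $\mathit{Sub}$ be the set of subformulas of $\mathsf E^\infty\mathsf X\varphi_0$ and $\mathsf E^\infty\mathsf G\varphi_0$. Let $B$ be the maximum of $1$ and the finite bounds in $\mathit{Sub}$, and let $\Theta$ be the set of $\theta$ such that some $\mathsf E^b\theta$ is in $\mathit{Sub}$. A *type* is a subset of $\mathit{Sub}$ that respects $\neg$ and $\vee$.

We build models by means of a game. As in the canonical models for knowing how [21, 7], every true ability formula receives an action of its own. False ones are recorded in *slots* $j=(\theta_j,\iota)\in\Theta\times\{0,1\}$, where $\iota$ is the *color* of the slot. A value $e\in\mathbb N\cup\{\infty\}$ in slot $j$ means that $\mathsf E^e\theta_j$ must fail, and the value $-1$ means that the slot is *empty*. The colors implement the breakpoint technique of [16]. Let $k$ be the number of slots, and call $j$ a $\mathsf G$*-slot* if $\theta_j$ has the form $\mathsf G\varphi$.

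**Definition 6 (Satisfiability game).** A *task* is either *idle*, with budget $0$, or a formula $\mathsf E^e\theta$ with $\theta\in\Theta$ and budget $e\in\mathbb N\cup\{\infty\}$. A *position* of the game $\Gamma$ consists of a type $t$, a vector $f$ of slot values, a task $\tau$ marked *fresh* or *continued*, and a set $R$ of $\mathsf G$-slots. Fresh tasks belong to $\mathit{Sub}\cup\{\mathit{idle}\}$. A position is fresh if its task is.

In each round, Builder chooses a cost $c\in\mathbb Z$, a type $t'$ and a color $\iota$. Slot $j$ is *live* if $f_j\ge\max(0,c)$. The new vector $f'$ is obtained in two steps:

1. Slot $j$ gets the value $f_j-c$ if it is live and $\theta_j$ is $\mathsf G\varphi$ or $\varphi\,\mathsf U\,\psi$ with $\varphi\in t$. Otherwise it is emptied.
2. For each $\mathsf E^b\theta\in\mathit{Sub}\setminus t'$, slot $(\theta,\iota)$ is raised to $b$ if its value is smaller.

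The slots that are empty in $f'$ are removed from $R$. The move is *legal* if:

- **(L1)** For $\tau=\mathit{idle}$, $c=0$. For $\tau=\mathsf E^e\theta$, $c\le e$; moreover $\varphi\in t'$ if $\theta=\mathsf X\varphi$, and $\varphi\in t$ if $\theta$ is $\mathsf G\varphi$ or $\varphi\,\mathsf U\,\psi$.
- **(L2)** If $\theta_j=\mathsf X\varphi$ and $j$ is live, then $\varphi\notin t'$.
- **(L3)** If $\theta_j=\varphi\,\mathsf U\,\psi$ and $f'_j\ge0$, then $\psi\notin t'$.

Spoiler then chooses the next task. He may take *idle* or some $\mathsf E^b\theta\in t'$ as a fresh task. If $\tau=\mathsf E^e\theta$ and $\theta$ is not of the form $\mathsf X\varphi$, he may instead continue with $\mathsf E^{e-c}\theta$. In neither case may he choose a task with $\theta=\varphi\,\mathsf U\,\psi$ and $\psi\in t'$.

Builder loses if she has no legal move. She wins an infinite play iff it is *fair*: every $\mathsf G$-slot is empty infinitely often, and no $\mathsf U$-task is continued forever.

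The set $R$ has no influence on $\Gamma$; it will be used later. A *starting position* is a fresh position in which $R$ contains all $\mathsf G$-slots. The *initial position* is the starting position with an arbitrary fixed type, empty slots and task $\mathsf E^\infty\mathsf X\varphi_0$.

**Lemma 4.** *$\varphi_0$ is satisfiable iff Builder wins $\Gamma$ from the initial position.*

*Proof.* (⇒) Builder first chooses cost $0$ and the type of a state satisfying $\varphi_0$. Afterwards she walks through the model, reporting actual costs and types. For each fresh task she selects a witnessing path, or the idle transition, and follows it while the task is continued.

By induction, $f_j=e\ge0$ implies that $\mathsf E^e\theta_j$ fails at the current state. So her moves are legal. No $\mathsf U$-task is continued forever, since its witness reaches the goal.

She uses one color until all $\mathsf G$-slots of the other color are empty, and then switches. A $\mathsf G$-slot of the unused color is eventually emptied, since otherwise the path she follows would witness the formula it records. It then stays empty until she switches. Hence she switches infinitely often, and the play is fair.

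(⇐) Fix a winning strategy. The states are the finite plays that follow it and end with a move of Builder, labeled according to the type just chosen. The actions at a state are the options of Spoiler. Builder's reply determines the cost and the successor.

We show by induction that a formula of $\mathit{Sub}$ holds at a state iff it belongs to its type $t$. The Boolean cases are clear. If $\mathsf E^b\theta\in t$, then either $\theta=\varphi\,\mathsf U\,\psi$ with $\psi\in t$, or choosing this task and continuing it as long as possible yields a witness.

If $\mathsf E^b\theta\notin t$, some slot $j$ with $\theta_j=\theta$ has value at least $b$. Suppose a $b$-affordable path satisfies $\theta$. For $\mathsf X$, this contradicts (L2). For $\mathsf U$ and $\mathsf G$, the value of $j$ stays at least $b$ minus the cost paid so far, up to the goal or forever, respectively. This contradicts (L3) or fairness. ∎

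There are infinitely many positions, so we need a finite description of the winning ones. Write $p\preceq p'$ if $p$ and $p'$ have the same type and marked task, $f\le f'$ and $R\subseteq R'$. Let $\mathrm{cap}_K(p)$ result from lowering all finite slot values above $K$ to $K$. A set $Y$ of fresh (or starting) positions is *$K$-stable* if it is downward closed among such positions, and $\mathrm{cap}_K(p)\in Y$ implies $p\in Y$.

**Definition 7 (Auxiliary game).** Let $Z$ be a downward closed set of starting positions. A *target* is a fresh position with $R=\varnothing$ that belongs to $Z$ once $R$ is refilled with all $\mathsf G$-slots. The game $\Gamma(Z)$ has the moves of $\Gamma$. Builder wins it iff the play reaches a target, or is fair and has only finitely many fresh positions.

If $p\preceq p'$, every move that is legal at $p'$ is legal at $p$, and the resulting positions are again related by $\preceq$. So Builder's winning regions in $\Gamma$ and $\Gamma(Z)$ are downward closed. We now compare winning positions level by level, as is done for one-counter games [19].

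**Lemma 5.** *For $H\ge B$ there is a computable $K(H)\le(2H)^{O(|\mathit{Sub}|)}$ such that the fresh positions won by Builder form a $K(H)$-stable set, both in $\Gamma$ and in $\Gamma(Z)$ for every $H$-stable $Z$.*

*Proof.* Let $W$ be her winning region. Call a position *small* if its slot values and its budget, when finite, are at most $H$. Let $N$ be $2^k$ times the number of small positions, and put
$$L=(N+2)H,\qquad K(H)=H+kL.$$

Fix a set $I$ of slots and offsets $o_j\in\mathbb N$ for $j\in I$. For $I'\subseteq I$ and $x>H$, let $p[I',x]$ be $p$ with each slot $j\in I'$ set to $x+o_j$. Define
$$W_x=\{(p,I'):p\text{ small},\ I'\subseteq I,\ p[I',x]\in W\}.$$
These sets decrease as $x$ grows. Call $x$ *flat* if $W_x=W_{x+1}$.

*Claim.* Let $m\ge H$ and $y>m+H$, and suppose $y-m,\dots,y-m+H-1$ are flat. Let the budget of $p$ be infinite or at most $H$, and let its finite slot values outside $I'$ be at most $m$. If $p[I',y]\in W$, then $p[I',y+1]\in W$.

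To prove this, Builder copies from $p[I',y+1]$ her winning strategy for $p[I',y]$, as long as the total cost $D$ is at most $m-H$. During this phase, the two plays differ only in those slots of $I'$ that have not yet been emptied in step 1 or raised to $\infty$. Their values are $y-D+o_j$ and $y-D+o_j+1$, both above $H$. So the plays agree on legality, empty slots and targets. She wins if the phase lasts forever or meets a target.

Otherwise, consider the first move of the copied strategy that makes $D>m-H$. Its cost $c$ is positive. There are two cases.

- *The current budget is infinite.* She pays $c+1$ instead. This is legal, and the resulting position is $\preceq$ the one in the copied play. Hence it is in $W$.
- *The current budget is finite.* She copies the move. The current task had budget at most $H$ at a moment when the total cost was at most $m-H$, so $D\le m$. Thus $x=y-D$ is one of the flat values in the hypothesis. Let $I''$ be the set of slots in which the plays still differ. Every other finite slot value, and the next budget if finite, is at most $H$. Indeed, it stems either from an initial value at most $m$, reduced by $D$, or from a value at most $H$ held when the total cost was at most $D$. So the two positions are $p'[I'',x]$ and $p'[I'',x+1]$, with $p'$ small. The first is in $W$, and hence so is the second.

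This proves the Claim.

At most $N$ values are not flat, so there are $H$ consecutive flat values among $H+1,\dots,L$. By the Claim with $m=H$, the value following $H$ consecutive flat values is flat. Hence all $x\ge L$ are flat, whatever $I$ and the offsets are.

Finally, let $p$ be fresh, and suppose $p'=\mathrm{cap}_{K(H)}(p)$ is in $W$ and differs from $p$. Some slot of $p'$ has value $K(H)$. So one of the $k$ open intervals $(m,m+L)$, with $m=H+iL$ and $0\le i<k$, contains no slot value of $p'$. Let $I$ consist of the slots of $p'$ with finite value at least $m+L$, and choose the offsets so that $p'=p'[I,m+L]$. By the Claim, $p'[I,y]\in W$ for all $y\ge m+L$. For large $y$ we have $p\preceq p'[I,y]$, so $p\in W$. ∎

Put $K_1=K(B)$ and $K_2=K(K_1)$. Both are exponential in a polynomial of the size of $\varphi_0$. So is the number of fresh positions with finite values at most $K_2$. We represent a stable set by its members among these positions.

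**Proposition 6.** *Given a $K_1$-stable $Z$, the set $Y^*$ of fresh positions won by Builder in $\Gamma(Z)$ can be computed in exponential time.*

*Proof.* For a set $Y$ of fresh positions, let $\Psi(Y)$ consist of the targets and of the fresh positions from which Builder has a sequence of legal moves with the following properties, when Spoiler continues the task for as long as he can:

1. every fresh position that he could choose along the way is in $Y$;
2. if the sequence is infinite, the play is fair.

The operator $\Psi$ is monotone and preserves downward closure. Clearly $\Psi(Y^*)\subseteq Y^*$. Conversely, suppose $\Psi(Y)\subseteq Y$. From a fresh position outside $Y$, against any strategy, Spoiler can leave Builder without a move, obtain an unfair play, or make the next fresh position lie outside $Y$. Repeating this, he wins. So $Y^*\subseteq Y$.

Let $Y_0=\varnothing$ and $Y_{i+1}=\{p:\mathrm{cap}_{K_2}(p)\in\Psi(Y_i)\}$. These sets are $K_2$-stable and increasing, so they reach a limit $Y$ after exponentially many steps. By Lemma 5 and induction, $Y\subseteq Y^*$. Since $\Psi(Y)$ is downward closed, $\Psi(Y)\subseteq Y$. Hence $Y=Y^*$.

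It remains to test whether a capped position is in $\Psi(Y_i)$. We use a pushdown system whose *counters* are the slots and the budget. Its control stores the position, except that finite counter values above $K_2$ are replaced by the flag *large*. A move of cost $c$ is performed by unit steps, all in the same direction, acting on the finite non-empty counters.

- A production step adds $1$, and pushes the set of counters that have just become large.
- A consumption step subtracts $1$, and is forbidden if the budget is $0$. It pops the top symbol, if any, and gives the value $K_2$ to the large counters in that symbol. The other large counters stay large.

By induction, a large counter has value $K_2+d$, where $d\ge1$ is the depth of the topmost symbol containing it. So the simulation is exact.

After the unit steps, a slot is non-empty iff it is live. Thus the remaining updates, legality and property 1 depend only on the control. The system accepts if the task ends, or if it completes infinitely many moves of a $\mathsf G$-task and each $\mathsf G$-slot is empty after infinitely many of them. With a cyclic counter over the slots, this is a Büchi condition. The system has exponential size, and emptiness of Büchi pushdown systems is decidable in polynomial time [10]. ∎

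**Theorem 4.** *Satisfiability for RB±ATL$(1,1)$ is EXPTIME-complete, with bounds written in binary.*

*Proof.* The fragment in which all bounds are $\infty$ is CTL, whose satisfiability problem is EXPTIME-hard [11].

For membership, let $Z^*$ and $\Phi(Z)$ be the sets of starting positions won by Builder in $\Gamma$ and in $\Gamma(Z)$, respectively. By Lemma 4, it suffices to compute $Z^*$. The operator $\Phi$ is monotone and has two further properties.

- $Z^*\subseteq\Phi(Z^*)$. In a fair play, $R$ eventually becomes empty. Under a winning strategy for $\Gamma$, any later fresh position is a target.
- If $Z\subseteq\Phi(Z)$, then $Z\subseteq Z^*$. Builder plays $\Gamma(Z)$ and restarts at each target, with $R$ refilled. There is at least one $\mathsf G$-slot, so each restart takes at least one move. If she restarts infinitely often, each $\mathsf G$-slot is empty infinitely often and no task is continued forever. Otherwise the play is fair by the definition of $\Gamma(Z)$.

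Let $Z_0$ contain all starting positions. Let $Z_{i+1}$ contain those $p\in Z_i$ such that every starting position $p'$ with $\mathrm{cap}_{K_1}(p')\preceq\mathrm{cap}_{K_1}(p)$ is in $\Phi(Z_i)$.

Each $Z_i$ is $K_1$-stable. By Lemma 5, so is $Z^*$, and the first property gives $Z^*\subseteq Z_i$ by induction. Since $\Phi(Z_i)$ is $K_2$-stable, only positions $p'$ with finite values at most $K_2$ need to be examined. By Proposition 6, each iteration therefore takes exponential time.

After exponentially many iterations, $Z_{i+1}=Z_i$. Then $Z_i\subseteq\Phi(Z_i)$, and the second property gives $Z_i=Z^*$. ∎

## 4 Final Remarks

By Theorems 2, 3 and 4, satisfiability for RB±ATL$(n,r)$ is decidable exactly when $n=r=1$, and in that case it has the same complexity as for CTL. By Theorem 1, the completeness results for consumption-only logics [3, 17] have no counterpart for RB±ATL in general. Production thus separates satisfiability from model checking, which is decidable for all $n$ and $r$.

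**Future work.** First, when exactly one of $n$ and $r$ equals $1$, we have proved undecidability but have not determined its degree. In particular, our reductions do not exclude a recursive axiomatization in those cases.

Second, the models built in Sections 3.2–3.4 are infinite. We leave open the status of finite satisfiability when $n=1$ or $r=1$.

Finally, the reduction of Section 3.3 places finite bounds on three different coalitions. It is natural to ask whether the procedure of Section 3.4 extends to several agents when there is one resource and only one fixed coalition carries finite bounds.
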